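# Rough singular integrals on homogeneous groups: removal of radial regularity, and the endpoint for maximal truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved $L^p$ bounds for singular integrals with kernel $h(r(x))\Omega(x')r(x)^{-\gamma}$ on a homogeneous group, assuming $\Omega\in L\log L$ and a Hölder-type condition on $h$. We remove the regularity assumption on $h$ and bound the $q$-variation of the truncations. We also prove weak type $(1,1)$ for the maximal truncations, which Sato left open even for $h=1$, and for the variation and jump operators. At the endpoint, a Dini condition is needed only on the product of the moduli of continuity of $h$ and $\Omega$.

## 1. Introduction

### Setting

We use the setting of [S1]. Let $G=\mathbb R^n$, $n\ge2$, be a homogeneous group in exponential coordinates. Thus $x^{-1}=-x$, Lebesgue measure is bi-invariant, and $(xy)_k-x_k-y_k$ is a polynomial in the first $k-1$ coordinates of $x$ and $y$. The dilations
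$$A_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad 0<a_1\le\dots\le a_n,$$
are automorphisms, and $\gamma=\sum a_k$.

The norm $r$ is determined by $r(A_tx)=tr(x)$ and $\{r=1\}=\Sigma:=S^{n-1}$. It is real analytic away from $0$, and $r(xy)\le C_0(r(x)+r(y))$. Put $x'=A_{r(x)}^{-1}x$. For $x=A_t\theta$ we have $dx=t^{\gamma-1}dt\,d\mu(\theta)$, where $\mu$ has a smooth positive density on $\Sigma$.

Let $\Omega\in L^1(\mu)$ with $\int\Omega\,d\mu=0$, and let $h\in d_1$, where
$$\|h\|_{d_\alpha}=\sup_{j\in\mathbb Z}\Big(\int_{2^j}^{2^{j+1}}|h(t)|^\alpha\frac{dt}t\Big)^{1/\alpha}.$$
For an interval $J=[a,b)$, $0<a<b<\infty$, set
$$T_Jf(y)=\int_{r(z)\in J}f(yz^{-1})\frac{h(r(z))\Omega(z')}{r(z)^\gamma}\,dz,$$
$$T_*f=\sup_J|T_Jf|,\qquad V_qf=\sup_{J_i\ \rm disjoint}\Big(\sum_i|T_{J_i}f|^q\Big)^{1/q}.$$
Let $\mathcal N_\lambda f(y)$ be the supremum of the number of disjoint intervals $J_i$ with $|T_{J_i}f(y)|>\lambda$. Wherever $V_qf$ is finite, the principal value $Tf$ exists and $|Tf|\le T_*f\le V_qf$.

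For $0<t\le1$ define
$$\omega(h,t)=\sup_{R>0,\ |u|<tR/2}\int_R^{2R}|h(v-u)-h(v)|\frac{dv}v,\qquad \omega(\Omega,t)=\sup_{O\in SO(n),\ \|O-I\|\le t}\|\Omega\circ O-\Omega\|_1 .$$
We call $h$ or $\Omega$ *Dini* if its modulus is integrable against $dt/t$ on $(0,1)$.

### Previous results

For $h=1$ and $\Omega\in L\log L$, Tao [T] proved that $T$ is bounded on $L^p(G)$, $1<p<\infty$, and is of weak type $(1,1)$. For fixed $\eta>0$ and all $\alpha>1$, Sato [S1, Theorems 1 and 3] proved
$$\|T_*f\|_p\le C_p\,\alpha'\Big(\|h\|_{d_\alpha}+\sup_{0<t\le1}t^{-\eta/\alpha'}\omega(h,t)\Big)\|\Omega\|_\alpha\|f\|_p,\qquad\alpha'=\frac\alpha{\alpha-1}. \tag{1.1}$$
He deduced $L^p$ bounds for $\Omega\in L\log L$ and $h\in\Lambda$. The class $\Lambda$ consists of the sums $\sum_{k\ge1}c_kh_k$ with $\sum k|c_k|<\infty$, $\|h_k\|_{d_{1+1/k}}\le1$ and $\omega(h_k,t)\le t^{1/(k+1)}$. He noted that weak type $(1,1)$ for $T_*$ was open even for $h=1$. Later work on $G$ treats weights and fractional variants [FL, CFL], and variation bounds for regular kernels [Z].

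More is known for Euclidean convolution. There $L^p$ bounds need no regularity of $h$ [F, DR, S2], and variation and jump inequalities hold for $h=1$ [JSW, DHL]. Seeger [Se] proved weak type $(1,1)$ for $T$ under a radial Dini condition. For $h=1$, Lai [L] proved it for $T_*$, and Bhojak and Shrivastava [BS] proved it for variations and jumps. Lai and Xu [LX] allow a Hölder continuous factor in the kernel. Bounded radial factors appear in the study of $L\log\log L$ estimates in [BM].

### New results

Normalize $\|h\|_{d_1}=\|\Omega\|_1=1$, and put
$$\mathfrak t(\lambda)=\|h1_{|h|>\lambda}\|_{d_1}+\|\Omega1_{|\Omega|>\lambda}\|_1,$$
$$\mathscr E=1+\int_1^\infty\mathfrak t(\lambda)\frac{d\lambda}\lambda,\qquad \mathscr D=\int_0^1\omega(h,t)\,\omega(\Omega,t)\frac{dt}t .$$
The condition $\mathscr E<\infty$ involves only size. For $\Omega$ it says exactly that $\Omega\in L\log L$.

**Theorem A.** *If $\mathscr E<\infty$, then for $1<p<\infty$ and $2<q<\infty$,*
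$$\|V_qf\|_p\le C_{p,q}\,\mathscr E\|f\|_p,\qquad \sup_{\lambda>0}\|\lambda(\mathcal N_\lambda f)^{1/2}\|_2\le C\mathscr E\|f\|_2 .$$

**Theorem B.** *If $\mathscr E+\mathscr D<\infty$, then for $2<q<\infty$,*
$$\|V_qf\|_{L^{1,\infty}}+\sup_{\lambda>0}\|\lambda(\mathcal N_\lambda f)^{1/2}\|_{L^{1,\infty}}\le C_q(\mathscr E+\mathscr D)\|f\|_1 .$$

**Corollary.**

1. *The regularity term in (1.1) can be deleted:*
$$\|T_*f\|_p\le\|V_qf\|_p\le C_{p,q}\,\alpha'\|h\|_{d_\alpha}\|\Omega\|_\alpha\|f\|_p.$$
2. *Both theorems apply if $\Omega\in L\log L$ and $h\in d_1$ is Dini. This includes $h=1$ and every $h\in\Lambda$.*
3. *Both theorems apply to every $h\in d_\alpha$, $\alpha>1$, if $\Omega\in L\log L$ is Dini.*

*Proof.* With $b=\|h\|_{d_\alpha}$ we have $\|h1_{|h|>\lambda}\|_{d_1}\le\min(1,b^\alpha\lambda^{1-\alpha})$. This contributes at most $\alpha'b$ to $\mathscr E$. The same holds for $\Omega$. After normalization both $\alpha$-norms are bounded below and both moduli are bounded above, so (1) and (3) follow.

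For an integer $m\ge2$, divide each $[2^j,2^{j+1})$ into $m$ equal intervals. Let $\bar h$ equal the average of $h$ on each of them. Then
$$|\bar h|\le2m,\qquad\|\bar h\|_{d_1}\le2,\qquad\|h-\bar h\|_{d_1}\le2\omega(h,2/m). \tag{1.2}$$
Hence $\|h1_{|h|>4m}\|_{d_1}\le4\omega(h,2/m)$, which gives the first assertion of (2). For $h\in\Lambda$ the Dini integral is at most $\sum(k+1)|c_k|$. ∎

For example, Theorem A covers $h(t)=\sin t$, whose modulus does not tend to zero. To my knowledge, Theorem A is new for non-abelian $G$ already for the operator $T$ on $L^2$, and Theorem B is new there already for $T_*$ with $h=1$. Theorem B also goes beyond [L, BS] in Euclidean space, since $h$ need not be Dini. Whether $\mathscr D<\infty$ can be dropped altogether is not settled here.

### Method and credit

The core of the paper is a pair of $L^2$ estimates, Propositions 5 and 6. The first uses Tao's left-invariant calculus and iterated $TT^*$ argument [T]. We give a short proof by using an inequality for accretive operators to put the scales in increasing order. The second is a $TT^*$ argument in the style of Christ [C1], with integration by parts along spheres.

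The use of Cauchy–Schwarz in the radial variable comes from [DR], the comparison with martingales from [JSW], and the adapted spacing of scales from [S1, S2]. The use of the Rademacher–Menshov inequality at the endpoint follows [KL, L, BS].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They depend only on $G$, and on $p,q$ where these occur. Functions are taken to be Borel. Lengths $|v|$ and dot products are Euclidean. Write
$$B(R)=\{r<R\},\qquad\mathcal A=\{1/2\le r\le4\},\qquad f*k(y)=\int f(x)k(x^{-1}y)\,dx .$$
Put $k_t=t^{-\gamma}k\circ A_t^{-1}$ and $k^*(z)=\overline{k(z^{-1})}$, and use the same notation for measures. We have $|u|\le r(u)^{a_1}$ if $r(u)\le1$. By [MS], uniformly in $l$,
$$r(x_1\cdots x_l)^c\le C\sum_ir(x_i)^c. \tag{2.1}$$

### Cubes

By Christ's construction [C2], with generations repeated if necessary, there are nested partitions $\mathcal P_j$, $j\in\mathbb Z$, of $G$ up to null sets. Each $Q\in\mathcal P_j$ satisfies
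$$r(x^{-1}\tilde x)\le2^j\ \ (x,\tilde x\in Q),\qquad|Q|\approx2^{j\gamma},\qquad|\{x\in Q:xB(\tau2^j)\not\subset Q\}|\lesssim\tau^c|Q| .$$
A cube always carries its index $j$. Let $\mathbb E_j$ be conditional expectation with respect to $\mathcal P_j$.

**Lemma 1.** *Let $\kappa\in L^1$.*

*(a) If $\int\kappa=0$ and $\operatorname{supp}\kappa\subset B(\tau2^j)$, then $\|\mathbb E_j(f*\kappa)\|_2\lesssim\tau^c\|\kappa\|_1\|f\|_2$.*

*(b) $\|(I-\mathbb E_j)(f*\kappa)\|_2\lesssim\sup_{r(u)\le2^j}\|\kappa(\cdot\,u)-\kappa\|_1\|f\|_2$.*

*Proof.* For (a), write $\int_Qf*\kappa=\int\kappa(u)\big(\int_{Qu^{-1}}f-\int_Qf\big)du$. Since $|Qu^{-1}\triangle Q|\lesssim\tau^c|Q|$, Cauchy–Schwarz and summation in $Q$ give the claim. For (b), use $|F(y)-\mathbb E_jF(y)|\lesssim2^{-j\gamma}\int_{r(u)\le2^j}|F(y)-F(yu)|\,du$. ∎

### Variation

For a locally integrable $\varphi$ on $(0,\infty)$, let $v_q(\varphi)=\sup(\sum_i|\int_{J_i}\varphi|^q)^{1/q}$, the supremum being over disjoint intervals. For a sequence, define $v_q$ in the same way with sums.

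Given a locally finite partition of $(0,\infty)$ into intervals $I$, split each $J_i$ into whole intervals and at most two end pieces. This gives
$$v_q(\varphi)\le v_q\Big(\Big(\int_I\varphi\Big)_I\Big)+2\Big(\sum_I\Big(\int_I|\varphi|\Big)^2\Big)^{1/2},\qquad q\ge2. \tag{2.2}$$

We also need the variational Rademacher–Menshov inequality. If $\|\sum_{l\in J}g_l\|_2^2\le\sum_{l\in J}m_l$ for every interval $J\subset\{1,\dots,L\}$, then
$$\|v_2((g_l)_l)\|_2\lesssim\log(2L)\Big(\sum_lm_l\Big)^{1/2}. \tag{2.3}$$
Indeed, every interval is a disjoint union of dyadic intervals, at most two of each length. So $v_2\le\sqrt2\sum_k(\sum_{J\text{ dyadic},\,|J|=2^k}|\sum_{l\in J}g_l|^2)^{1/2}$.

### Radial and normal directions

Let $Y_vF(y)=\frac d{d\tau}F(y(\tau v))|_{\tau=0}$. The fields $Y_v$ are divergence free. For a curve $g$, put $\partial^Lg(u)=\frac d{d\tau}g(u)^{-1}g(u+\tau)|_{\tau=0}$. The velocity of $g$ is then $Y_{\partial^Lg}$, and
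$$\partial^L(xA_tg)=A_t\partial^Lg\qquad(x,t\text{ fixed}). \tag{2.4}$$
Define $X(z)$ and $N(z)$ by
$$X(z)=\partial_u^L(A_{e^u}z)|_{u=0},\qquad Y_vr(z)=v\cdot N(z).$$
Then $X(A_tz)=A_tX(z)$, $N(A_tz)=tA_t^{-1}N(z)$, and $X\cdot N=r$. In particular $N\ne0$.

The function $X_k(z)-a_kz_k$ is a polynomial in $z_1,\dots,z_{k-1}$. So $X$ is a polynomial bijection with constant Jacobian.

For $W\in\{X,N\}$ and $\xi\in\mathbb R^n\setminus\{0\}$, set
$$Z_W(\xi,\delta)=\{z\in\mathcal A:\ |A_{2^j}\xi\cdot W(z)|\le\delta|A_{2^j}\xi|\text{ for some }j\in\mathbb Z\}.$$

**Lemma 2.** *Let $0<\delta\le1$.*

*(a) $\mu\{\theta:|\mathbf e\cdot N(\theta)|\le\delta\}\lesssim\delta^c$, uniformly in unit vectors $\mathbf e$.*

*(b) The Euclidean $\delta$-neighbourhood of $Z_W(\xi,\delta)$ has measure $\lesssim\delta^c$, uniformly in $\xi$.*

*Proof.* (a) If $\mathbf e\cdot N$ vanished identically on $\Sigma$, then $Y_{\mathbf e}$ would be tangent to $\Sigma$. The unbounded curve $\tau\mapsto\theta(\tau\mathbf e)$ would then stay in $\Sigma$, which is impossible.

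Since $\Sigma$ is connected and $N$ is analytic, $\mathbf e\cdot N$ vanishes to at most finite order at each point. So near each pair $(\mathbf e_0,\theta_0)$, in suitable local coordinates, some $|\partial_1^k(\mathbf e\cdot N)|$ with $k\ge0$ is bounded below. The one-dimensional sublevel set estimate and compactness give (a).

(b) We may assume that $\delta$ is small. On $\{1/4\le r\le8\}$, each set $\{|\mathbf e\cdot W|\le C\delta\}$ has measure $\lesssim\delta^c$. For $W=X$ this follows by a change of variables. For $W=N$ it follows from (a) and homogeneity.

Since $W$ is Lipschitz there, it suffices to cover the unit vectors $A_{2^j}\xi/|A_{2^j}\xi|$ by $O(\log(1/\delta))$ balls of radius $C\delta$. Write $A_{2^j}\xi=\sum_a2^{ja}\xi^{(a)}$, summing over the distinct exponents $a$ with $\xi^{(a)}\neq0$. For $a\ne\tilde a$, the ratio of the lengths of the two corresponding terms lies in $[\delta,1/\delta]$ for only $O(\log(1/\delta))$ integers $j$. For all remaining $j$ one term dominates, and the unit vector is within $C\delta$ of some $\xi^{(a)}/|\xi^{(a)}|$. ∎

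## 3. Regular families of cubes

Fix an integer $s\ge s_0$, where $s_0$ is a large constant, and let $\varrho=2^{-a_1s}$. For $Q\in\mathcal P_j$ put
$$R_Q=2^{j+s},\qquad Q[y]=\{A_{R_Q}^{-1}(x^{-1}y):x\in Q\}.$$
Then $|Q[y]|\approx2^{-s\gamma}$. If $Q[y]$ meets a fixed ball, its Euclidean diameter is $O(\varrho)$.

Call $Q$ *active at $y$* if $Q[y]$ meets $\mathcal A$. A *chain* is a sequence $Q_1,\dots,Q_l$ with $R_{Q_i}$ strictly increasing, in which any two consecutive cubes are active at a common point. By (2.1) there is a ball $B_*=B(C_*)\supset\mathcal A$, independent of $s$, such that in every chain
$$Q_i[x]\cap B_*\ne\emptyset\qquad(x\in Q_1,\ 1\le i\le l). \tag{3.1}$$

Let $Z^+$ denote the Euclidean $\varrho^{1/2}$-neighbourhood of $Z$. A finite family $\mathcal Q$ of disjoint cubes is *$\Gamma$-regular* if
$$\#\{Q\in\mathcal Q:Q[y]\cap Z\ne\emptyset\}\le\Gamma\,2^{s\gamma}|Z^+|^{1/2}\qquad\text{for all }y\in G,\ Z\subset B_* . \tag{3.2}$$
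Subfamilies inherit this property.

**Lemma 3.** *(a) Every finite subfamily of a single $\mathcal P_j$ is $C$-regular.*

*(b) Let $\mathcal Q$ be a finite family of disjoint cubes and let $m\ge1$. There are a set $\mathcal O$ with $|\mathcal O|\lesssim m^{-2}\sum_{\mathcal Q}|Q|$ and a $C(m+s)$-regular subfamily containing every cube of $\mathcal Q$ that is active at a point outside $\mathcal O$.*

*Proof.* (a) The sets $Q[y]$ counted in (3.2) are disjoint and lie in $Z^+$.

(b) Let $B$ be the Euclidean $1$-neighbourhood of $B_*$, and let $E_j$ be the union of the cubes of $\mathcal Q$ with $R_Q=2^j$. Put
$$\rho_y(z)=\sum_Q1_{Q[y]}(z)=\sum_j1_{E_j}\big(y(A_{2^j}z)^{-1}\big).$$
We claim that
$$\int_G\int_B\rho_y(z)^2\,dz\,dy\lesssim\sum_Q|Q|. \tag{3.3}$$
The diagonal terms give $|B|\sum|E_j|$. The term with indices $i<j$ equals
$$\int_{E_i}\int_B1_{E_j}\big(x(A_{2^i}z)(A_{2^j}z)^{-1}\big)\,dz\,dx .$$
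The map $z\mapsto(A_{2^i}z)(A_{2^j}z)^{-1}$ is a triangular bijection with absolute Jacobian $\prod_k(2^{ja_k}-2^{ia_k})\gtrsim2^{j\gamma}$. So the inner integral is $\lesssim2^{-j\gamma}|E_j\cap xB(C2^j)|$. As the $E_i$ are disjoint, the sum over $i<j$ is
$$\lesssim\int_G2^{-j\gamma}|E_j\cap xB(C2^j)|\,dx\lesssim|E_j|.$$
This proves (3.3).

Let $\mathcal O=\{y:\|\rho_y\|_{L^2(B)}>m\}$. It has the required measure. Keep those $Q$ for which $Q[y]$ meets $B_*$ for some $y\notin\mathcal O$.

To verify (3.2), fix $y$ and $Z$. Among the kept cubes counted there, let $Q_*$ have the least $R_Q$. Choose $y_*\notin\mathcal O$ with $Q_*[y_*]\cap B_*\ne\emptyset$. Then $r(y^{-1}y_*)\lesssim R_{Q_*}$. If $Q$ is counted and $R_Q\ge2^sR_{Q_*}$, then
$$Q[y_*]=Q[y]\,A_{R_Q}^{-1}(y^{-1}y_*)\subset Z^+.$$
The number of such cubes is therefore $\lesssim2^{s\gamma}\int_{Z^+}\rho_{y_*}\le m2^{s\gamma}|Z^+|^{1/2}$. Apply (a) to each of the remaining $s$ scales. ∎

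## 4. Two $L^2$ estimates

In this section $\mathcal Q$ is $\Gamma$-regular. The functions $b_Q$, $Q\in\mathcal Q$, satisfy
$$b_Q=0\text{ off }Q,\qquad\int b_Q=0,\qquad\|b_Q\|_1\le|Q|. \tag{4.1}$$
By (3.2) and Lemma 2(b), for every $y$,
$$\sum_QR_Q^{-\gamma}\int|b_Q(x)|\,1_Z\big(A_{R_Q}^{-1}(x^{-1}y)\big)dx\lesssim\begin{cases}\Gamma,&Z=\mathcal A,\\ \Gamma\delta^c,&Z=Z_W(\xi,C\delta),\ \delta\ge\varrho^{1/2}.\end{cases} \tag{4.2}$$
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $(-1,1)$.

The next lemma is a classical inequality of Landau–Kolmogorov type.

**Lemma 4.** *If $U$ is a bounded operator on a Hilbert space and $U+U^*\ge0$, then $\|U\|\le C_n\|U^{n+1}\|^{1/(n+1)}$.*

*Proof.* We have $\|e^{-tU}\|\le1$ for $t\ge0$. Let $\lambda>\|U^{n+1}\|^{1/(n+1)}$. By Taylor's formula, the polynomial $\sum_{k\le n}(-tU/\lambda)^k/k!$ has norm at most $2$ for $0\le t\le1$. Its linear coefficient $-U/\lambda$ therefore has norm at most $C_n$. ∎

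**Proposition 5 (rough angular factor).** *Let $\psi$ be real and supported in $[1/2,4]$, with $\|\psi\|_{C^1}\le1$. Put $k[\Theta](z)=\psi(r(z))\Theta(z')r(z)^{-\gamma}$. For all $\Theta_Q\in L^2(\mu)$,*
$$\Big\|\sum_Qb_Q*(k[\Theta_Q])_{R_Q}\Big\|_2^2\lesssim\Gamma2^{-cs}\sum_Q|Q|\,\|\Theta_Q\|_2^2 .$$

*Proof.* **Step 1: ordering the scales.** Give $\mathcal Q\times\Sigma$ the measure $|Q|\,d\mu$. Let $S\Theta$ be the sum on the left, and let $S_j\Theta$ be its part with $R_Q=2^j$. Then
$$S^*F(Q,\theta)=\frac1{|Q|}\int\overline{b_Q(x)}\int_0^\infty\psi(t/R_Q)F(xA_t\theta)\frac{dt}t\,dx .$$
Thus $\|S^*F\|_\infty\lesssim\|F\|_\infty$. By (4.2), $\sum_j|S_j\Theta|\lesssim\Gamma\|\Theta\|_\infty$.

Put $c_{ij}=1$ for $i<j$, $c_{jj}=\frac12$, and
$$U=\sum_{i\le j}c_{ij}S_i^*S_j .$$
Then $U+U^*=S^*S\ge0$. The operator $U^*$ has norm $O(\Gamma)$ on $L^\infty$, so $U$ has norm $O(\Gamma)$ on $L^1$. By interpolation and Lemma 4, it suffices to prove
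$$\|U^{n+1}\|_{L^\infty\to L^\infty}\lesssim\Gamma^{n+1}\varrho^c. \tag{4.3}$$

Let $|\Theta|\le1$, and fix $Q_0$ with $R_0:=R_{Q_0}=2^{j_0}$. Then $U^{n+1}\Theta(Q_0,\theta)=S^*H(Q_0,\theta)$, where
$$H=\sum_{j_0\le j_1\le\dots\le j_n}c_{j_0j_1}\cdots c_{j_{n-1}j_n}\,(S_{j_1}S_{j_1}^*)\cdots(S_{j_n}S_{j_n}^*)F_{j_n}.$$
Here the functions $F_i=\sum_{j\ge i}c_{ij}S_j\Theta$ satisfy $|F_i|\lesssim\Gamma$.

If $x,\tilde x\in Q_0$ and $t\le4R_0$, then $\tilde xA_t\theta=(xA_t\theta)A_{R_0}(z^{-1}uz)$ with $r(z)\le4$ and $r(u)\le2^{-s}$. Hence $|z^{-1}uz|\lesssim\varrho$. Since $\int b_{Q_0}=0$, (4.3) will follow from
$$|H(y\,A_{R_0}(\tau\mathbf e))-H(y)|\lesssim\Gamma^{n+1}\varrho^c\qquad(y\in G,\ |\mathbf e|=1,\ 0\le\tau\lesssim\varrho). \tag{4.4}$$

**Step 2: paths.** A change of variables gives
$$S_jS_j^*F(y)=\sum_{R_Q=2^j}\iiint\frac{b_Q(x)\overline{b_Q(\tilde x)}}{R_Q^\gamma|Q|}\,p\big(A_{R_Q}^{-1}(x^{-1}y),u\big)\,F\big(\tilde xA_{e^u}(x^{-1}y)\big)\,du\,dx\,d\tilde x .$$
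The function $p(z,u)=\psi(r(z))\psi(e^ur(z))r(z)^{-\gamma}$ has bounded $C^1$ norm. It is supported where $z\in\mathcal A$ and $|u|\le\log8$.

So $H(y_0)$ is an integral over paths of $n$ steps $(Q_i,x_i,\tilde x_i,u_i)$. With $R_i=R_{Q_i}$, these satisfy $R_0\le R_1\le\dots\le R_n$, and we put
$$z_i=A_{R_i}^{-1}(x_i^{-1}y_{i-1}),\qquad y_i=\tilde x_iA_{e^{u_i}R_i}z_i .$$
For fixed $Q_i,x_i,\tilde x_i$, the remaining integral is
$$\int_{\mathbb R^n}\prod_{i=1}^np(z_i,u_i)\,F_{j_n}(y_n)\,du_1\cdots du_n. \tag{4.5}$$
By the *mass* of a set of steps we mean its measure for
$$R_Q^{-\gamma}|Q|^{-1}|b_Q(x)b_Q(\tilde x)|\,1_{\mathcal A}(z)1_{|u|\le\log8}\,du\,dx\,d\tilde x,$$
summed over $Q$. By (4.2), each step has total mass $O(\Gamma)$, whatever the earlier steps are. So all paths together have mass $O(\Gamma^n)$.

Take $y_0=yA_{R_0}(u_0\mathbf e)$, and write $\partial_l=\partial/\partial u_l$ for $0\le l\le n$. Put $t_0=1$, $t_i=e^{u_1+\dots+u_i}$, and
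$$v_0=\mathbf e,\qquad v_i=A_{t_{i-1}}^{-1}X(z_i),\qquad w_i=A_{R_i}v_i .$$
By (2.4),
$$\partial_l^Ly_i=A_{t_i}w_l\quad(l\le i),\qquad\partial_l^Lz_i=A_{t_{i-1}R_l/R_i}\,v_l\quad(l<i), \tag{4.6}$$
and the other derivatives vanish. Because $R_l\le R_i$, all $z_i$ and $v_i$ have bounded first derivatives on the support of the integrand.

Let $D=\det(w_1,\dots,w_n)/\prod_{i=1}^nR_i^{a_i}$. Define $D_l$ in the same way, with the same denominator and with $w_l$ replaced by $w_0$. The rearrangement inequality gives $\prod_iR_i^{a_{\pi(i)}}\le\prod_iR_i^{a_i}$ for every permutation $\pi$, and we also have $R_0\le R_l$. So $D$ and $D_l$ are polynomials in the entries of $v_0,\dots,v_n$ with coefficients bounded by $1$. They and their first derivatives are therefore bounded.

By Cramer's rule and (4.6),
$$D\,\partial_0y_n=\sum_{l=1}^nD_l\,\partial_ly_n. \tag{4.7}$$
Let $\delta=\varrho^{1/(4n)}$. Split (4.5) by inserting $\chi(D/\delta^n)$ and $1-\chi(D/\delta^n)$.

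**Step 3: nondegenerate paths.** Put $\Phi=\chi(D/\delta^n)\prod_ip(z_i,u_i)$. For smooth $F$, (4.7) and integration by parts give
$$\partial_0\int\Phi\,F(y_n)\,du=\int\Big(\partial_0\Phi-\sum_{l=1}^n\partial_l(\Phi D_l/D)\Big)F(y_n)\,du .$$
After integration over $0\le u_0\le\tau$, this is an identity between finite measures tested against $F$. So it holds for all bounded Borel $F$. The bracket is $O(\delta^{-2n})$. These paths therefore contribute $O(\Gamma^{n+1}\delta^{-2n}\varrho)=O(\Gamma^{n+1}\varrho^{1/2})$ to (4.4).

**Step 4: degenerate paths.** It remains to show that, from any starting point, the paths with $|D|<\delta^n$ have mass $O(\Gamma^n\delta^c)$.

Let $\Delta_k$ be the upper left $k\times k$ minor of $(w_1,\dots,w_n)$, divided by $\prod_{i\le k}R_i^{a_i}$. Thus $\Delta_0=1$ and $\Delta_n=D$. If $|D|<\delta^n$, then $|\Delta_k|<\delta|\Delta_{k-1}|$ for some $k$. Expansion along the last column gives
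$$\Delta_k=R_k^{-a_k}\,(A_{R_k}\xi)\cdot X(z_k),$$
where $\xi$ depends only on the first $k-1$ steps and $\xi_k=t_{k-1}^{-a_k}\Delta_{k-1}\neq0$. In particular $|A_{R_k}\xi|\gtrsim R_k^{a_k}|\Delta_{k-1}|$, and so $z_k\in Z_X(\xi,C\delta)$.

Given the first $k-1$ steps, the $k$th steps with this property have mass $O(\Gamma\delta^c)$ by (4.2). Integrate from the last step to the first and sum over $k$. This gives the required bound, and (4.4) follows. ∎

**Proposition 6 (rough radial factor).** *Let $\Psi$ be supported in $\mathcal A$ with $\|\Psi\|_{C^1}\le1$. Let $k^Q(z)=g_Q(r(z))\Psi(z)$, where $|g_Q|\le1$. Then*
$$\Big\|\sum_Qb_Q*(k^Q)_{R_Q}\Big\|_2^2\lesssim\Gamma2^{-cs}\sum_Q|Q| .$$

*Proof.* Call the summands $F_Q$. Fix $Q_0$ and put $R_0=R_{Q_0}$. It suffices to show
$$\sum_{R_Q\ge R_0}|\langle F_Q,F_{Q_0}\rangle|\lesssim\Gamma\varrho^c|Q_0|. \tag{4.8}$$
We have $\langle F_Q,F_{Q_0}\rangle=R_Q^{-\gamma}\iint b_Q(x)\overline{b_{Q_0}(\tilde x)}\,I_Q(x,\tilde x)\,dx\,d\tilde x$, where
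$$I_Q(x,\tilde x)=\int k^Q(\zeta)\overline{k^{Q_0}(z)}\,dz,\qquad\zeta=A_{R_Q}^{-1}(x^{-1}\tilde xA_{R_0}z).$$
Fix $x_0\in Q_0$. By cancellation we may subtract $I_Q(x,x_0)$. Every point of $Q_0$ has the form $\tilde x=x_0A_{R_0}(\tau\mathbf e)$ with $|\mathbf e|=1$ and $0\le\tau\lesssim\varrho$. We fix $\mathbf e$ and vary $\tau$.

With $\lambda=R_0/R_Q\le1$, we have $\zeta=wA_\lambda((\tau\mathbf e)z)$, where $w$ is independent of $(\tau,z)$. Let
$$M=\lambda^{-a_1}A_\lambda N(\zeta),\qquad\beta=M\cdot\partial_\tau^L((\tau\mathbf e)z),$$
and let $E$ be the orthogonal projection of $M$ onto $N(z)^\perp$. For $z,\zeta\in\mathcal A$, the functions $\zeta,\beta,E$ and their first derivatives in $(\tau,z)$ are bounded. With $Y_E$ acting in $z$,
$$\partial_\tau r(\zeta)=\lambda^{a_1}\beta,\qquad Y_E\,r(\zeta)=\lambda^{a_1}|E|^2,\qquad Y_E\,r(z)=0 .$$
So the field $\partial_\tau-\beta|E|^{-2}Y_E$ annihilates both $r(\zeta)$ and $r(z)$.

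Let $\delta=\varrho^{1/8}$ and $\Phi=\chi(|E|/\delta^2)\Psi(\zeta)\overline{\Psi(z)}$. Let $Y_l$ be the field of the $l$th basis vector. The $\tau$-derivative of $\int\Phi\,g_Q(r(\zeta))\overline{g_{Q_0}(r(z))}\,dz$ is
$$\int\Big(\partial_\tau\Phi-\sum_lY_l\big(\Phi\beta E_l|E|^{-2}\big)\Big)g_Q(r(\zeta))\overline{g_{Q_0}(r(z))}\,dz .$$
As in Step 3 above, the integrated identity extends from smooth to bounded Borel $g_Q,g_{Q_0}$. The bracket is $O(\delta^{-4})1_{\mathcal A}(z)1_{\mathcal A}(\zeta)$. For fixed $(\tau,z)$, apply (4.2) at $y=\tilde xA_{R_0}z$. This part contributes $O(\Gamma\delta^{-4}\varrho|Q_0|)$ to (4.8).

In the remaining part $|E|<\delta^2$, and we estimate the terms at $\tilde x$ and at $x_0$ separately. The set $\{z\in\mathcal A:|N_2(z)|\le\delta\}$ has measure $O(\delta^c)$ by Lemma 2. It contributes $O(\Gamma\delta^c|Q_0|)$.

For any other $z$, put $\xi=(N_2(z),-N_1(z),0,\dots,0)$. Then $\xi\perp N(z)$, so
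$$\lambda^{-a_1}|A_\lambda\xi\cdot N(\zeta)|=|\xi\cdot E|\lesssim\delta^2,\qquad\lambda^{-a_1}|A_\lambda\xi|\ge|N_2(z)|>\delta .$$
Hence $\zeta\in Z_N(\xi,C\delta)$. Since $\xi$ depends only on $z$, (4.2) bounds this contribution by $O(\Gamma\delta^c|Q_0|)$ as well. ∎

## 5. Proof of Theorem A

Let $\sigma=\Omega\,d\mu$, so that $T_Jf=\int_Jh(t)\,f*\sigma_t\,dt/t$. The next estimate does not involve $h$, and this is why no regularity of $h$ is needed.

**Lemma 7.** *Suppose $\|\Omega\|_\infty\le1$, $\int\eta=0$, $\|\eta\|_1\le2$ and $\operatorname{supp}\eta\subset B(\tau)$. Then*
$$\int_1^2\|f*\eta*\sigma_t\|_2^2\frac{dt}t\lesssim\tau^c\|f\|_2^2 .$$

*Proof.* Put $g=f*\eta$. Fix $\psi\ge0$ as in Proposition 5 with $\psi\gtrsim1$ on $[1,2]$. We first claim that, for some $0<c<\gamma$ and all $\tau>0$,
$$\|g*k[\Theta]\|_2\lesssim\tau^c\|\Theta\|_2\|f\|_2. \tag{5.1}$$
For $\tau\gtrsim1$ this is Young's inequality. Otherwise choose $s\ge s_0$ with $2^{-s}\approx\tau^{1/2}$. Lemma 1(a) handles $\mathbb E_{-s}g$. Also $g-\mathbb E_{-s}g=\sum_{Q\in\mathcal P_{-s}}c_Qb_Q$, where (4.1) holds and $\sum|c_Q|^2|Q|\le\|g\|_2^2$. Apply Lemma 3(a) and Proposition 5, with $\Theta_Q=c_Q\Theta$, to finite partial sums. This proves (5.1).

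Next we decompose $\sigma*\sigma^*$. It is the image of $\Omega(\theta)\overline{\Omega(\vartheta)}\,d\mu\,d\mu$ under the map $(\theta,\vartheta)\mapsto\theta\vartheta^{-1}$. In left-invariant frames the differential of this map is
$$(v,\tilde v)\mapsto\operatorname{Ad}_\vartheta(v-\tilde v),\qquad v\perp N(\theta),\ \tilde v\perp N(\vartheta).$$
Let $\delta>0$ be small. By Lemma 2(a), applied with $\mathbf e\perp N(\vartheta)$, the set where $|N(\theta)\wedge N(\vartheta)|\le\delta$ has measure $O(\delta^c)$.

Off this set, the differential has an $n\times n$ minor of size $\gtrsim\delta$ in a fixed finite atlas. Cover this region by $O(\delta^{-C})$ coordinate cubes of side $c\delta$. On each cube the map, completed by the remaining $n-2$ coordinates, is injective with Jacobian $\gtrsim\delta$. Consequently
$$\sigma*\sigma^*=F+\nu,\qquad\|\nu\|\lesssim\delta^c,\qquad|F|\lesssim\delta^{-C}1_{\{r\le2C_0\}} .$$

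With $F^u(\theta)=u^\gamma F(A_u\theta)$, polar coordinates give
$$\int\psi(t)F_t\frac{dt}t=\int_0^{2C_0}(k[F^u])_u\frac{du}u .$$
Using (5.1) after dilation by $u$, we obtain
$$\int\psi(t)\|g*\sigma_t\|_2^2\frac{dt}t=\int\psi(t)\langle g*(\sigma*\sigma^*)_t,g\rangle\frac{dt}t\lesssim\Big(\delta^c+\delta^{-C}\int_0^{2C_0}\Big(\frac\tau u\Big)^cu^\gamma\frac{du}u\Big)\|f\|_2^2 .$$
The lemma is trivial unless $\tau$ is small. In that case take $\delta$ to be a small power of $\tau$. ∎

By monotone convergence, we may restrict the endpoints of the intervals $J_i$ to a fixed finite set. Then $V_qf$ is the norm of a linear operator with values in a finite-dimensional space, whose norm is dominated by the $\ell^1$ norm. Young's inequality then justifies the limits taken below.

We use two standard results.

* **Lépingle's inequality** (see [JSW]). For martingale differences $g_k$ and $q>2$, $\|v_q((g_k)_k)\|_2^2\lesssim\sum\|g_k\|_2^2$. The same bound holds for $\lambda\mathcal N_\lambda^{1/2}$ in place of $v_q$, uniformly in $\lambda$.
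* **The vector-valued Calderón–Zygmund theorem** (see [GLY]). Let $\mathbf K$ be integrable with values in a finite-dimensional normed space. Suppose $f\mapsto f*\mathbf K$ has norm $O(1)$ on $L^2$ and
$$\sup_u\int_{r(z)>Cr(u)}\big(\|\mathbf K(uz)-\mathbf K(z)\|+\|\mathbf K(zu)-\mathbf K(z)\|\big)dz\lesssim1. \tag{5.2}$$
Then it has norm $O_p(1)$ on $L^p$, $1<p<\infty$, independently of the space.

For $\eta\in C_c^1(B(1))$ and $2^j\le t<2^{j+1}$, put $\kappa^t=\eta_{2^j}*\sigma_t$. Define
$$V^\eta f(y)=v_q\big(t\mapsto h(t)\,f*\kappa^t(y)/t\big),\qquad W_jf=\int_{2^j}^{2^{j+1}}|h(t)|\,|f*\kappa^t|\frac{dt}t .$$

**Lemma 8.** *Let $\|h\|_{d_1}\le1$, $\|\Omega\|_1\le1$, $\|\eta\|_1\le2$ and $\|\nabla\eta\|_1\le2^{a_1L}$, where $L\ge1$ is an integer. Suppose $\|W_jf\|_2\le\beta\|f\|_2$ for all $j$ and $f$, with $\beta\le2$. Then*
$$\|V^\eta f\|_p\lesssim L\beta^c\|f\|_p,\qquad1<p<\infty .$$

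The value $\beta=2$ is always admissible, by Young's inequality.

*Proof.* Split the dyadic intervals into $L$ classes according to $j$ modulo $L$. It suffices to prove the bound $C\beta^c$ when $h$ is supported on one class, $j=j_k:=j_0+kL$.

For $2^j\le t<2^{j+1}$, the kernel $\kappa^t$ has integral zero and is supported in $B(C2^j)$. When $j=0$ it satisfies $\|\nabla\kappa^t\|_1\lesssim2^{a_1L}$. By dilation, for $r(u)\le2^j$,
$$\|\kappa^t(u\,\cdot)-\kappa^t\|_1+\|\kappa^t(\cdot\,u)-\kappa^t\|_1\lesssim\min\{1,(2^{L-j}r(u))^{a_1}\}. \tag{5.3}$$
The kernel $(\kappa^t)^*$ has the same properties.

Let $\mathbb D_k=\mathbb E_{j_k}-\mathbb E_{j_{k+1}}$, so that $\sum_k\mathbb D_k=I$ on $L^2$. Let $C^tf=f*\kappa^t$. Lemma 1 and (5.3) give
$$\|\mathbb D_lC^t\|+\|C^t\mathbb D_l\|\lesssim2^{-c|k-l|}\qquad(2^{j_k}\le t<2^{j_k+1}).$$
Put $T_k=\int_{2^{j_k}}^{2^{j_k+1}}h(t)C^t\,dt/t$, so that $|T_kf|\le W_{j_k}f$. Taking geometric means with the hypothesis on $W_j$, we get
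$$\|\mathbb D_{k+i}T_k\mathbb D_{k+l}\|\lesssim\beta^{1/3}2^{-c(|i|+|l|)},\qquad\|W_{j_k}\mathbb D_{k+l}f\|_2\lesssim\beta^{1/3}2^{-c|l|}\|\mathbb D_{k+l}f\|_2 .$$

For fixed $i,l$, the functions $\mathbb D_{k+i}T_k\mathbb D_{k+l}f$ are martingale differences in $k$. Apply Lépingle's inequality and sum over $i,l$. This bounds $\|v_q((T_kf)_k)\|_2$ by $C\beta^{1/3}\|f\|_2$. The second estimate gives the same bound for $\|(\sum_k|W_{j_k}f|^2)^{1/2}\|_2$. By (2.2), $\|V^\eta f\|_2\lesssim\beta^{1/3}\|f\|_2$.

Finally, scales with $2^j<r(u)$ do not contribute to (5.2). By (5.3), the left side of (5.2) is
$$\lesssim\sup_u\sum_{k:\,2^{j_k}\ge r(u)}\min\{1,(2^{L-j_k}r(u))^{a_1}\}\lesssim1,$$
because the $j_k$ are $L$ apart. So $V^\eta$ has norm $O_p(1)$ on every $L^p$. Interpolate with the $L^2$ bound. ∎

**Bounded $h$ and $\Omega$.** Fix a nonnegative $\phi\in C_c^\infty(B(1))$ with integral $1$, and let $\eta^l=\phi_{2^{-l-1}}-\phi_{2^{-l}}$. For every integer $\ell\ge1$, the partial sums of $\phi_{2^{-\ell}}+\sum_{l\ge\ell}\eta^l$ form an approximate identity.

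For $\phi_{2^{-\ell}}$, use Lemma 8 with $L\approx\ell$ and $\beta=2$. For $\eta^l$, Lemma 7, dilation and Cauchy–Schwarz give
$$\|W_jf\|_2\lesssim2^{-cl}\|h\|_\infty\|\Omega\|_\infty\|f\|_2,$$
and we use Lemma 8 with $L\approx l$, after dividing $h$ and $\Omega$ by constant multiples of their sup norms. Summing over $l$ gives, for every $\ell\ge1$,
$$\|V_qf\|_p\lesssim\big(\ell\,\|h\|_{d_1}\|\Omega\|_1+2^{-c\ell}\|h\|_\infty\|\Omega\|_\infty\big)\|f\|_p. \tag{5.4}$$

**General $h$ and $\Omega$.** Let $\lambda_i=2^{2^i}$ and $h^i=h1_{|h|\le\lambda_i}$. Let $\Omega^i$ be $\Omega1_{|\Omega|\le\lambda_i}$ minus its mean. Then
$$h\Omega=h^0\Omega^0+\sum_{i\ge0}\big[(h^{i+1}-h^i)\Omega^{i+1}+h^i(\Omega^{i+1}-\Omega^i)\big].$$
Apply (5.4) to both products in the $i$th term, with $\ell=C2^i$ and $C$ a large integer. The operator norm of $V_q$ is then
$$\lesssim1+\sum_{i\ge0}\big(2^i\mathfrak t(\lambda_i)+2^{-i}\big)\lesssim\mathscr E .$$

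**Jumps.** The quantity $\sup_\lambda\|\lambda(\mathcal N_\lambda f)^{1/2}\|_2$ is the supremum, over measurable choices of disjoint intervals $J_i(y)$, of the $L^{2,\infty}(G\times\mathbb N)$ quasinorm of $(y,i)\mapsto T_{J_i(y)}f(y)$. Since $L^{2,\infty}$ is normable, this quantity is equivalent to a seminorm. It obeys the analogue of (2.2) and Lépingle's inequality. So the proof above for $p=2$ applies to it unchanged. ∎

**Remark.** The geometry of $\Sigma$, used in Lemma 2(a), matters. On the abelian group $\mathbb R^2$ take instead $r(x)=\max(|x_1|,|x_2|)$ and $h(t)=\sin t$. Let $\Omega=\pm1$ on the sides $x_1=\pm1$, and $\Omega=0$ elsewhere. The multiplier of $T_{[1,R)}$ at $(1,0)$ is then a nonzero multiple of $\int_1^R\sin^2t\,dt/t$, which is unbounded in $R$.

## 6. Proof of Theorem B

### Reduction

The Calderón–Zygmund decomposition at height $1$ gives $f=g+Cb$ with $b=\sum_{Q\in\mathcal Q}b_Q$. The cubes are disjoint, (4.1) holds, and $\|g\|_2^2+\sum|Q|\lesssim\|f\|_1$. We have
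$$V_qf\le V_qg+CV_2b,\qquad\lambda(\mathcal N_\lambda f)^{1/2}\le\lambda(\mathcal N_{\lambda/2}g)^{1/2}+CV_2b .$$
Theorem A and Chebyshev's inequality handle $g$. By homogeneity, it remains to prove
$$|\{V_2b>\mathscr E+\mathscr D\}|\lesssim\mathfrak m:=\sum_Q|Q|. \tag{6.1}$$
By the limiting argument of Section 5, we may assume that $\mathcal Q$ is finite.

For an integer $s$, let $\mathfrak b_j$ be the sum of the $b_Q$ with $Q\in\mathcal P_{j-s}$, that is, with $R_Q=2^j$. For a function $H$ on $(0,\infty)\times\Sigma$, let $\mathcal V_s[H](y)$ be the value of $v_2$ on the function
$$t\mapsto\frac1t\int_\Sigma\mathfrak b_j\big(y(A_t\theta)^{-1}\big)H(t,\theta)\,d\mu(\theta)\qquad(2^j\le t<2^{j+1}).$$
The terms with $s<s_0$ vanish outside a set of measure $O(\mathfrak m)$. Outside that set,
$$V_2b\le\sum_{s\ge s_0}\mathcal V_s[h\Omega]. \tag{6.2}$$
Since $v_2$ is dominated by the $L^1$ norm,
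$$\|\mathcal V_s[H]\|_1\le[H]\,\mathfrak m,\qquad[H]:=\sup_j\int_{2^j}^{2^{j+1}}\!\!\int_\Sigma|H|\,d\mu\frac{dt}t. \tag{6.3}$$

### Approximation of the kernel

Let $m=m_s=\lceil2^{\epsilon s}\rceil$, where $\epsilon\in(0,1)$ will be chosen depending only on $G$. Enlarge $s_0$ so that $\epsilon(s_0-1)\ge1$.

Take $\bar h$ as in (1.2). Let $\Omega^\circ$ be the average of $\Omega\circ O$ against a smooth probability density on $SO(n)$, supported in $\|O-I\|\le1/m$ and with $C^1$ norm $O(m^{n^2})$. Then
$$\|\Omega^\circ\|_{C^1}\lesssim m^{n^2},\qquad\|\Omega^\circ\|_1\lesssim1,\qquad\|\Omega-\Omega^\circ\|_1\le\omega(\Omega,1/m).$$
Put $h^\flat=h1_{|h|\le m}$, $\Omega^\flat=\Omega1_{|\Omega|\le m}$, and
$$H=\bar h\,\Omega^\flat+(h^\flat-\bar h)\,\Omega^\circ. \tag{6.4}$$
Then $|H|\lesssim m^{n^2+1}$, $[H]\lesssim1$, and
$$h\Omega-H=\bar h(\Omega-\Omega^\flat)+(h-h^\flat)\Omega^\circ+(h-\bar h)(\Omega-\Omega^\circ).$$

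Divide $[1,2)$ into $P=m^{n^2+2}$ equal intervals $I_i$. Choose $\psi_i\in C_c^1(\operatorname{int}I_i)$ with $0\le\psi_i\le1$ and $\|\psi_i\|_{C^1}\lesssim P^2$, equal to $1$ on $I_i$ outside a set of length $P^{-2}$. Set
$$H_s(t,\theta)=H(t,\theta)\sum_{j,i}\psi_i(2^{-j}t).$$
Then
$$[h\Omega-H_s]\lesssim\mathfrak t(m)+\omega(h,2/m)\,\omega(\Omega,1/m)+1/m.$$
Since $\mathfrak t$ and the two moduli are monotone, (6.3) gives
$$\sum_{s\ge s_0}\|\mathcal V_s[h\Omega-H_s]\|_1\lesssim(\mathscr E+\mathscr D)\,\mathfrak m. \tag{6.5}$$

### The main term

Lemma 3(b) gives a set $\mathcal O_s$ with $|\mathcal O_s|\lesssim m^{-2}\mathfrak m$ and a $C(m+s)$-regular family $\mathcal Q_s$. We claim that
$$\|\mathcal V_s[H_s]\|_{L^2(G\setminus\mathcal O_s)}\lesssim m^{-1/2}\,\mathfrak m^{1/2}. \tag{6.6}$$
Outside $\mathcal O_s$ only cubes of $\mathcal Q_s$ contribute. So we replace $\mathcal Q$ by $\mathcal Q_s$ and estimate on all of $G$.

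Put $K_{j,i}(z)=\psi_i(2^{-j}r(z))H(r(z),z')r(z)^{-\gamma}$. By (2.2), for the partition $\{2^jI_i\}$,
$$\mathcal V_s[H_s]\le\sum_{i=1}^Pv_2\big((\mathfrak b_j*K_{j,i})_j\big)+2\Big(\sum_{j,i}(|\mathfrak b_j|*|K_{j,i}|)^2\Big)^{1/2}. \tag{6.7}$$

*The second term.* The cubes contributing to $|\mathfrak b_j|*|K_{j,i}|(y)$ have disjoint sets $Q[y]$, all within $O(\varrho)$ of the shell $\{r\in I_i\}$. Require $\epsilon(n^2+2)\le a_1$, so that $\varrho\lesssim1/P$. Then
$$|\mathfrak b_j|*|K_{j,i}|\lesssim m^{n^2+1}(P^{-1}+\varrho)\lesssim m^{-1}.$$
Also $\sum_{j,i}\||\mathfrak b_j|*|K_{j,i}|\|_1\le[H]\,\mathfrak m\lesssim\mathfrak m$. So the second term in (6.7) has $L^2$ norm $O(m^{-1/2}\mathfrak m^{1/2})$.

*The first term.* Fix $i$, and put $F_Q=b_Q*K_{j,i}$ when $R_Q=2^j$. Since $m$ divides $P$, the function $\bar h$ is constant on each $2^jI_i$. Up to a factor $O(m^C)$, the first summand of (6.4) therefore gives kernels of the form in Proposition 5. The second gives kernels of the form in Proposition 6. Hence, for every $\mathcal F\subset\mathcal Q_s$,
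$$\Big\|\sum_{Q\in\mathcal F}F_Q\Big\|_2^2\lesssim m^C(m+s)2^{-cs}\sum_{Q\in\mathcal F}|Q|, \tag{6.8}$$
with $c,C$ independent of $\epsilon$.

Let the *rank* of $Q$ be the greatest length of a chain in $\mathcal Q_s$ starting at $Q$. By (3.1) and (3.2), ranks are at most $C(m+s)2^{s\gamma}\le2^{Cs}$. Let $g_l$ be the sum of the $F_Q$ of rank $l$.

If $Q$ and $\tilde Q$ are both active at $y$ and $R_Q<R_{\tilde Q}$, then $Q$ has strictly larger rank than $\tilde Q$. So, among the cubes active at $y$, disjoint intervals of scales correspond to disjoint intervals of ranks. Since $F_Q(y)=0$ unless $Q$ is active at $y$,
$$v_2\big((\mathfrak b_j*K_{j,i}(y))_j\big)\le v_2\big((g_l(y))_l\big).$$
By (2.3) and (6.8), the first term in (6.7) has $L^2$ norm
$$\lesssim P\,s\,\big(m^C(m+s)2^{-cs}\,\mathfrak m\big)^{1/2}.$$
For sufficiently small $\epsilon$ this is $O(m^{-1/2}\mathfrak m^{1/2})$. This proves (6.6).

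### Conclusion

The set $\mathcal O=\bigcup_s\mathcal O_s$ has measure $O(\mathfrak m)$. By (6.6), the function $\sum_s\mathcal V_s[H_s]$ has norm $O(\mathfrak m^{1/2})$ in $L^2(G\setminus\mathcal O)$. Combine this with (6.2) and (6.5). Since $\mathscr E\ge1$, Chebyshev's inequality gives (6.1). ∎
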